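\documentclass[12pt]{amsart}
\usepackage{amssymb}
\newtheorem{prop}{Proposition}[section]
\newtheorem{thm}{Theorem}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\newcommand{\CC}{{\mathbb C}}
\newcommand{\ZZ}{{\mathbb Z}}
\newcommand{\kk}{{\mathbf k}}
\newcommand{\G}{{\mathfrak g}}
\newcommand{\al}{\alpha}
\newcommand{\g}{\gamma}
\newcommand{\res}{\operatorname{res}}
\newcommand{\Sym}{\operatorname{Sym}}

\begin{document}

\title[Vanishing conditions for Drinfeld currents]
{A residue proof of the vanishing conditions for correlation
functions of Drinfeld currents}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
  Enriquez showed that the quantum Serre relations force the
  numerators of the correlation functions of Drinfeld currents to
  vanish on certain geometric progressions. We derive this from a
  single term of the Serre relation and Cauchy's formula, with no
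  delta-function or $q$-binomial identity. The argument is the same
  for all Cartan types and all nonzero $q$.
\end{abstract}

\maketitle

\subsection*{Introduction}
The subject of this note is the main theorem of B.~Enriquez's paper
\cite{E}, which locates poles and zeroes of matrix coefficients of
products of Drinfeld currents. Fix a finite-dimensional simple complex
Lie algebra $\bar\G$, with Cartan matrix
$(a_{\al\beta})_{1\leq\al,\beta\leq r}$ and symmetrizing integers
$d_\al$, and a nonzero complex number $q$. Put
$(\al,\beta)=d_\al a_{\al\beta}$ and $q_\al=q^{d_\al}$. The untwisted
quantum affine algebra $U_q\G$ has one positive current
$e_\al(z)=\sum_{n\in\ZZ}e_\al[n]z^{-n}$ for each simple root $\al$.

Take a highest weight $U_q\G$-module $V$, weight vectors $v\in V$ and
$\xi\in V^*$, and index sets $I_\al=\{1,\ldots,n_\al\}$. The
corresponding correlation function is the formal series
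\begin{equation} \label{corr}
  f=\Big\langle \xi,\prod_{\al=1}^r\prod_{i\in I_\al}
  e_\al(z^{(\al)}_i)\,v\Big\rangle ,
\end{equation}
where the pairs $(\al,i)$ are ordered lexicographically. We call $\al$
the color of the variable $z^{(\al)}_i$.

The model for Enriquez's theorem is a result of Feigin and Stoyanovsky
on affine Lie algebras, which we recall for comparison only.

\begin{thm} {\rm (\cite{FS})}
  In the classical case, the product of $f$ with
  $\prod_{\al<\beta}\prod_{i,j}(z^{(\al)}_i-z^{(\beta)}_j)$ is a
  Laurent polynomial. It vanishes as soon as $1-a_{\al\beta}$
  variables of color $\al$ coincide with a variable of color
  $\beta\neq\al$.
\end{thm}

Upon quantization, the coinciding points spread out into a geometric
progression. The statement we prove is the following.

\begin{thm} \label{main}
  {\rm (\cite{E}; see \cite{DJ} for type $G_2$)}
  For every $\bar\G$ and every $q\in\CC^\times$:

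  1) $f$ lies in
  $\CC((z^{(1)}_1))((z^{(1)}_2))\cdots((z^{(r)}_{n_r}))$;

  2) in this field, we have
  \begin{equation} \label{can}
    f=\frac{\prod_\al\prod_{i<j}(z^{(\al)}_i-z^{(\al)}_j)}
    {\prod_{(\al,i)<(\beta,j)}
      (q_\al^{a_{\al\beta}}z^{(\al)}_i-z^{(\beta)}_j)}\;A ,
  \end{equation}
  where $A$ is a Laurent polynomial, symmetric in the variables of
  each color. Thus $f$ is the expansion of a rational function whose
  poles in $\prod_\al(\CC^\times)^{I_\al}$ are simple and lie on the
  shifted diagonals appearing in \eqref{can}. If $\sigma$ exchanges
  $z^{(\al)}_i$ and $z^{(\al)}_{i+1}$, this function obeys
  \begin{equation} \label{tw}
    (q_\al^2z^{(\al)}_i-z^{(\al)}_{i+1})\,f=
    (z^{(\al)}_i-q_\al^2z^{(\al)}_{i+1})\,\sigma f ;
  \end{equation}

  3) for $\al\neq\beta$, $j\in I_\beta$ and distinct
  $i_1,\ldots,i_{1-a_{\al\beta}}\in I_\al$, the Laurent polynomial $A$
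  vanishes on the locus
  \begin{equation} \label{wheel}
    z^{(\al)}_{i_1}=q_\al^2z^{(\al)}_{i_2}=\cdots=
    q_\al^{-2a_{\al\beta}}z^{(\al)}_{i_{1-a_{\al\beta}}}=
    q_\al^{-a_{\al\beta}}z^{(\beta)}_j .
  \end{equation}
  Moreover, the factors with $a_{\al\beta}=0$ can be deleted from the
  denominator of \eqref{can}, if $A$ is replaced by a suitable Laurent
  polynomial $B$; and $B$ vanishes on all the loci \eqref{wheel} with
  $a_{\al\beta}<0$.
\end{thm}

The substance of the theorem is 3), now known as the wheel conditions.
The Serre relation is a sum over the $(2-a_{\al\beta})!$ orderings of
its currents, and each ordering gives a rational function expanded in
its own domain. In \cite{E}, these expansions are added up by means of
a delta-function identity, which is verified there for
$a_{\al\beta}=-1,-2$. Ding and Jing (\cite{DJ}) established this
identity in general.

We avoid forming the sum. For large $n$ we have $e_\al[n]v=0$, so that
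all terms of the Serre relation but one disappear, and what remains is
$$
e_\al[n]^{1-a_{\al\beta}}\,e_\beta(w)\,v=0 .
$$
The matrix coefficients of the left side are iterated residues. At
each step there is only one simple pole, and the successive poles are
the points \eqref{wheel}.

Sect.~\ref{sect:std} contains the standard argument for 1) and 2),
sect.~\ref{sect:res} the residue computation, and
sect.~\ref{sect:van} the proof of 3). No result from the literature is
used. Other approaches are discussed in Remark~\ref{rem:others}.

\section{Rationality and symmetry of the correlation functions}
\label{sect:std}

We need two of the defining relations of $U_q\G$. The vertex relations
can be written
\begin{equation} \label{vertex}
  (q^{(\al,\beta)}z-w)\,e_\al(z)e_\beta(w)=
  -(q^{(\al,\beta)}w-z)\,e_\beta(w)e_\al(z).
\end{equation}
The quantum Serre relations are, for $\al\neq\beta$ and
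$N=1-a_{\al\beta}$,
\begin{equation} \label{serre}
  \Sym\sum_{k=0}^N(-1)^k
  \begin{bmatrix}N\\k\end{bmatrix}_{q_\al}
  e_\al(z_1)\cdots e_\al(z_k)e_\beta(w)
  e_\al(z_{k+1})\cdots e_\al(z_N)=0 ,
\end{equation}
where $\Sym$ is the sum over the permutations of $z_1,\ldots,z_N$. The
$q$-binomial coefficients are Laurent polynomials in $q_\al$, and the
one with $k=N$ equals $1$.

Of the hypotheses on $V$, $v$ and $\xi$ we use, as in \cite{E}, only
the following. There is a grading $V=\bigoplus_{i\leq i_0}V_i$ with
$e_\al[n]V_i\subset V_{i+n}$; the vector $v$ is homogeneous; and $\xi$
vanishes on all the $V_i$ but one. In particular, any given vector of
$V$ is killed by $e_\al[n]$ for $n$ large.

We record formula \eqref{can} for all orderings of the currents at
once; the argument is that of \cite[sect.~1]{E}. Put
$$
\varphi_{\al\al}(x,y)=\frac{x-y}{q_\al^2x-y},\qquad
\varphi_{\al\beta}(x,y)=\frac{1}{q^{(\al,\beta)}x-y}
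\quad(\al\neq\beta).
$$

\begin{prop} \label{prop:order}
  There is a Laurent polynomial $A$, symmetric in the variables of
  each color, with the following property. If $x_1,\ldots,x_M$ is the
  list of the $z^{(\al)}_i$ in any order, and $\g_i$ is the color of
  $x_i$, then
  \begin{equation} \label{any}
    \langle\xi,e_{\g_1}(x_1)\cdots e_{\g_M}(x_M)v\rangle=
    \pm A\prod_{i<j}\varphi_{\g_i\g_j}(x_i,x_j)
  \end{equation}
  in the field $\CC((x_1))\cdots((x_M))$. The sign is $+$ for the
  lexicographic order.
\end{prop}

{\em Proof.} In the left side of \eqref{any}, the exponent of $x_M$ is
bounded below. Once it is fixed, the exponent of $x_{M-1}$ is bounded
below, and so on. Hence this series lies in the stated field. Let $G$
be its product with $\prod_{i<j}(q^{(\g_i,\g_j)}x_i-x_j)$.

By \eqref{vertex}, exchanging two neighbors in the list replaces $G$
by $-G$. So $G$ is independent of the order up to sign, and it is
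antisymmetric in the variables of each color. Since any variable can
be put last, all exponents in $G$ are bounded below. Since $v$ and
$\xi$ are homogeneous, all monomials of $G$ have the same total
degree. Therefore $G$ is a Laurent polynomial. By antisymmetry,
$$
G=\pm A\prod_{i<j,\ \g_i=\g_j}(x_i-x_j),
$$
where $A$ is a Laurent polynomial, symmetric in the variables of each
color and independent of the order. We fix its sign using the
lexicographic order. Division in $\CC((x_1))\cdots((x_M))$ now gives
\eqref{any}. \hfill\qed\medskip

The lexicographic order yields 1) and \eqref{can}. By \eqref{can}, the
left side of \eqref{tw} changes sign under $\sigma$, which is what
\eqref{tw} asserts. This proves Thm.~\ref{main}, 1) and 2).

\section{A residue identity} \label{sect:res}

Let $\kk$ be a field and $t\in\kk$. We write $\res_z$ for the
coefficient of $z^{-1}$, and we put
$$
K_N(z_1,\ldots,z_N;u)=\prod_{j=1}^N\frac1{z_j-u}
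\prod_{1\leq i<j\leq N}\frac{z_j-z_i}{z_j-tz_i}.
$$

\begin{prop} \label{prop:res}
  Let $c\in\kk$ and $P\in\kk[[z_1,\ldots,z_N,w]]$. Then
  $$
  \res_{z_N}\cdots\res_{z_1}\big(P\cdot K_N(z_1,\ldots,z_N;cw)\big)
  =P(cw,tcw,\ldots,t^{N-1}cw,w),
  $$
  where $K_N$ is expanded in $\kk((z_N))\cdots((z_1))((w))$.
\end{prop}

{\em Proof.} We use induction on $N$, the case $N=0$ being trivial.
Let $L=\kk((z_N))\cdots((z_2))$. As
$(z_1-cw)^{-1}=\sum_{s\geq0}(cw)^sz_1^{-s-1}$, we have Cauchy's
formula
$$
\res_{z_1}\frac{g(z_1,w)}{z_1-cw}=g(cw,w)
\qquad\text{for } g\in L[[z_1,w]].
$$
It applies to $g=(z_1-cw)PK_N$. Indeed, the denominators left in $g$
are $z_j-cw$ and $z_j-tz_i$ with $j\geq2$ and $i<j$; their constant
terms in $L$ are nonzero, so they are units of $L[[z_1,w]]$.

When we set $z_1=cw$, we have for each $j\geq2$
$$
\frac1{z_j-cw}\cdot\frac{z_j-z_1}{z_j-tz_1}=\frac1{z_j-tcw}.
$$
Hence
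$$
\res_{z_1}(PK_N)=P(cw,z_2,\ldots,z_N,w)\,
K_{N-1}(z_2,\ldots,z_N;tcw),
$$
and the induction hypothesis applies, with $tc$ in place of $c$.
\hfill\qed\medskip

\begin{remark}
  Computations of this kind are well known. Residues of
  $\prod(z_j-z_i)/(z_j-tz_i)$ along geometric progressions are the
  usual means of evaluating nested contour integrals (see for example
  \cite{BCPS}), and Prop.~\ref{prop:res} is a formal version of the
  case of a single progression. Residues of products of currents occur
  in the classical argument of \cite{FS}, and they define the composed
  currents of Ding and Khoroshkin (\cite{DK}).
\end{remark}

\section{Zeroes of the correlation functions} \label{sect:van}

We now prove Thm.~\ref{main}, 3). Fix $\al\neq\beta$ and indices as in
\eqref{wheel}. Put $m=-a_{\al\beta}\geq0$, $N=m+1$,
$z_k=z^{(\al)}_{i_k}$ and $w=z^{(\beta)}_j$. The locus \eqref{wheel}
is then
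$$
W:\qquad (z_1,z_2,\ldots,z_N)=
(q_\al^mw,\,q_\al^{m-2}w,\,\ldots,\,q_\al^{-m}w).
$$
Call the other variables $y_1,\ldots,y_l$ and their colors
$\g_1,\ldots,\g_l$. Put $\kk=\CC((y_1))\cdots((y_l))$ and
$Y=e_{\g_1}(y_1)\cdots e_{\g_l}(y_l)$; if $l=0$, then $\kk=\CC$ and
$Y=1$. Take $t=q_\al^{-2}$.

Apply Prop.~\ref{prop:order} to the order
$y_1,\ldots,y_l,z_N,\ldots,z_1,w$. The factors of \eqref{any} that do
not involve the $y_s$ are
$$
\varphi_{\al\beta}(z_k,w)=\frac{q_\al^m}{z_k-q_\al^mw},\qquad
\varphi_{\al\al}(z_k,z_i)=t\,\frac{z_k-z_i}{z_k-tz_i}\quad(i<k).
$$
The remaining factors are built from linear forms $\lambda y_s-x$,
where $\lambda\in\CC^\times$ and $x$ is a variable other than $y_s$.
Each such form is a unit of $\kk[[z_1,\ldots,z_N,w]]$. So there is a
unit $U$ of this ring such that
\begin{equation} \label{factor}
  \langle\xi,Ye_\al(z_N)\cdots e_\al(z_1)e_\beta(w)v\rangle=
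  U\,A\,K_N(z_1,\ldots,z_N;q_\al^mw)
\end{equation}
in $\kk((z_N))\cdots((z_1))((w))$.

Choose $n$ so large that $e_\al[n]v=0$ and that
$P=(z_1\cdots z_Nw)^{n-1}UA$ lies in $\kk[[z_1,\ldots,z_N,w]]$.
Multiply \eqref{factor} by $(z_1\cdots z_Nw)^{n-1}$ and take residues
in $z_1,\ldots,z_N$. Since $\res_z z^{n-1}e_\al(z)=e_\al[n]$, and
$z_1\cdots z_N=w^N$ on $W$, Prop.~\ref{prop:res} gives, after division
by $w^{n-1}$,
\begin{equation} \label{key}
  \langle\xi,Ye_\al[n]^Ne_\beta(w)v\rangle=w^{N(n-1)}\;U|_W\;A|_W .
\end{equation}

On the other hand, the coefficient of $(z_1\cdots z_N)^{-n}$ in
\eqref{serre} is the relation
$$
N!\sum_{k=0}^N(-1)^k\begin{bmatrix}N\\k\end{bmatrix}_{q_\al}
e_\al[n]^k\,e_\beta(w)\,e_\al[n]^{N-k}=0 .
$$
Every term with $k<N$ kills $v$. Hence $e_\al[n]^Ne_\beta(w)v=0$, and
the left side of \eqref{key} is zero. As $U|_W$ is a unit of
$\kk[[w]]$, we conclude that $A|_W=0$.

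It remains to pass from $A$ to $B$. When $a_{\al\beta}=0$, what we
have proved says that each $z^{(\al)}_i-z^{(\beta)}_j$ divides $A$.
These linear forms, taken with $\al<\beta$, are pairwise nonassociate
primes in the ring of Laurent polynomials. So their product $Q$
divides $A$, and we set $B=A/Q$. Now let $W$ be a locus \eqref{wheel}
with $a_{\al\beta}<0$. No factor of $Q$ joins the colors $\al$ and
$\beta$, so each factor involves one of the free variables $y_s$.
Therefore $Q|_W\neq0$, and $B|_W=0$. Thm.~\ref{main} is proved.
\hfill\qed\medskip

\begin{remark}
  We never divided by a difference of powers of $q$, so roots of unity
  need no separate treatment, even when some points of \eqref{wheel}
  coincide. Nor did we use the size of $a_{\al\beta}$, or the
  coefficients of \eqref{serre} with $k<N$. The proof therefore holds
  for any symmetrizable generalized Cartan matrix, and any graded
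  module over the relations \eqref{vertex}, \eqref{serre} as in
  sect.~\ref{sect:std}.
\end{remark}

\begin{remark}
  In \cite{E}, relation \eqref{tw} is written for two indices $i,j$.
  It is to be read with $j=i+1$: for a general transposition,
  \eqref{can} gives one exchange factor for every pair of variables
  whose order is reversed.
\end{remark}

\begin{remark} \label{rem:others}
  As noted in \cite{E}, the case of integrable modules for
  $\bar\G=\mathfrak{sl}_n$ goes back to Ding and Miwa (\cite{DM}).
  After \cite{E,DJ}, Serre relations were compared with vanishing
  conditions by delta-function calculations in \cite{FJMM} (quantum
  toroidal $\mathfrak{gl}_n$) and in \cite[Appendix A]{NW} (twisted
  algebras), and by operator product expansions in \cite{CJKT}
  (quantum affinizations over $\CC[[\hbar]]$). See also \cite{N} for
  symmetric Cartan matrices and $q$ not a root of unity, and
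  \cite{LPR} for Yangian doubles. Several of these works obtain in
  addition the converse implication, from the vanishing conditions to
  the Serre relations. That implication is not part of
  Thm.~\ref{main}, and we reprove neither it nor the delta-function
  identity.

  Serre relations with equal modes were singled out by Damiani
  (\cite{Da}) in order to simplify the presentation of $U_q\G$. The
  step that we have not found in earlier work is to choose this common
  mode so that it kills $v$, and to read the vanishing conditions off
  the one surviving term by \eqref{key}.
\end{remark}

\end{document}
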